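\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Chowla's cosine conjecture for dense sets]{Chowla's Cosine Conjecture, Dense Sets\\ and Local Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chowla's conjecture predicts that a sum of $n$ cosines with distinct positive integer frequencies takes a value below $-c\sqrt n$. In this paper, we prove this bound when the frequencies are at most $5n$. Together with estimates going back to Kolountzakis, this determines, up to absolute constants, the extremal size of the minimum for $n$ frequencies in $\{1,\dots,N\}$ and any $n\geq N/5$. We also consider arbitrary finite sets of frequencies, and show that a density larger than $1/2+\varepsilon$ on one arithmetic progression of length $L$ forces a value below $-c_\varepsilon\sqrt L$. Both results come from the positive definiteness of the local variance of the set of frequencies.
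\end{abstract}

\maketitle

\section{Introduction}

The cosine problem of Ankeny and Chowla is a basic question in the Fourier analysis of sets of integers. Given a set $A$ of $n\geq1$ positive integers, it asks how small the quantity
\[
m(A)=-\min_{\theta\in\R}\sum_{a\in A}\cos(2\pi a\theta)
\]
can be. Chowla~\cite{Cho} conjectured that
\begin{equation}\label{eq:chowla}
m(A)\geq c\sqrt n
\end{equation}
for an absolute constant $c>0$. This order of magnitude is suggested by the set of positive differences of a Sidon set.

After the work of Bourgain~\cite{Bou} and Ruzsa~\cite{Ruz}, the first lower bounds by a power of $n$ were found by Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ} and by Bedert~\cite{Bed}. The exponent was raised to $1/4$ by Shankar~\cite{Sha} and then to $1/3$ in~\cite{MC}. In the other direction, as recorded in~\cite{MC}, Correia has announced sets for which $m(A)$ is smaller than $\sqrt n$ by a small power of $\log n$. One is thus led to ask for which sets \eqref{eq:chowla} holds.

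A natural class to consider is that of dense sets. It contains the difference sets of the densest Sidon sets, and it also appears in the study of Erd\H{o}s--Szekeres products (see~\cite{BC}). For $1\leq n\leq N$, set
\[
m(N,n)=\min\bigl\{m(A)\mid A\subset\{1,\dots,N\},\ \lvert A\rvert=n\bigr\}.
\]
Kolountzakis constructed in~\cite{Kol94} sets with $N=2n+O(\sqrt n)$ and $m(A)=O(\sqrt n)$, and he proved in~\cite{Kol96} that $m(N,n)$ is linear in $N$ when $n/N$ stays above a constant larger than $1/2$. For smaller densities, polynomial lower bounds follow from the work of Sanders~\cite{San}, and Bu et al.~\cite{Bu} obtained the exponent $1/4$ when $N=O(n)$. To our knowledge, the best exponent available for $n\leq N/2$ was the general exponent $1/3$, even when $n=N/2$.

The purpose of this paper is to reach the conjectured exponent. We prove that \eqref{eq:chowla} holds for every $A\subset\{1,\dots,5n\}$ of cardinality $n$ (Theorem~\ref{thm:fifth}). We deduce that
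\begin{equation}\label{eq:order}
m(N,n)\asymp\sqrt N+\frac{(n-N/2)_+^2}{N}\qquad\text{for } N/5\leq n\leq N,
\end{equation}
where $t_+=\max(t,0)$ and the implied constants are absolute (Theorem~\ref{thm:order}). We also obtain a statement with no restriction on the size of the frequencies (Theorem~\ref{thm:local}): if $A\cup(-A)$ contains at least $(1/2+\varepsilon)L$ terms of an arithmetic progression of length $L$, then
\begin{equation}\label{eq:localintro}
m(A)\geq\frac{\varepsilon^{5/2}}{100}\sqrt L .
\end{equation}
For a progression entirely contained in the set, a bound of order $\sqrt L$ follows from a lemma of Ruzsa~\cite{Ruz} (see also~\cite{Bed}). We do not obtain \eqref{eq:chowla} for every fixed positive density, and Remark~\ref{rem:limit} explains where our argument stops.

Squaring the Fourier coefficients of a nonnegative function is a familiar device in this problem. It is used in~\cite{Ruz,Bed} and, in the form of Hadamard products of matrices, in~\cite{RST,JMTZ}. Here we first subtract from the indicator function of $A\cup(-A)$ its local density $f$, and we square only once. The error created at the origin is then of order $m(A)^2$, which is what produces the exponent $1/2$. When this error is negligible, the local variance $f(1-f)$ is positive definite. This is a strong constraint, because the density of a finite set of integers has to go down to zero.

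In Section~\ref{sec:pd}, we collect the facts on positive definite functions that we need. Section~\ref{sec:local} compares the local variance at two points and gives \eqref{eq:localintro}, together with an explicit form of \eqref{eq:chowla} for densities above $1/4$. In Section~\ref{sec:limit}, we use the whole density profile in order to reach the density $1/5$. Finally, we establish \eqref{eq:order} in Section~\ref{sec:order}.

\section{Positive definite functions and Fej\'er kernels}\label{sec:pd}

The results of this section are classical. We include short proofs in the normalization that we use.

Write $e(\theta)={\rm e}^{2\pi {\rm i}\theta}$. All the functions on $\Z$ considered in this section are real, even and finitely supported. For such a function $p$, set $\widehat p(\theta)=\sum_{x\in\Z}p(x)e(x\theta)$. We say that $p$ is \emph{positive definite} when $\widehat p\geq0$.

\begin{Lemma}\label{lem:pd}
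Let $p$ and $p'$ be positive definite and let $q\geq1$ be an integer. Then $\lvert p(x)\rvert\leq p(0)$ for any $x\in\Z$, and the functions $p\ast p'$, $pp'$ and $x\mapsto p(qx)$ are positive definite.
\end{Lemma}

\begin{proof}
The inequality follows from $p(x)=\int_0^1\widehat p(\theta)e(-x\theta)\,{\rm d}\theta$. The Fourier transforms of the three functions are, respectively, the product of $\widehat p$ and $\widehat{p'}$, their convolution on $\R/\Z$, and $\frac1q\sum_{j=0}^{q-1}\widehat p\bigl((\theta+j)/q\bigr)$.
\end{proof}

\begin{Definition}
A function $p$ is \emph{admissible} if it is positive definite and $p(x)\in\{0,1\}$ for any $x\neq0$.
\end{Definition}

Let $\delta_0$ be the indicator function of $\{0\}$. To a nonempty finite set $A$ of positive integers, we associate
\[
p_A=\mathbf 1_{A\cup(-A)}+2m(A)\delta_0 .
\]
It is admissible by definition of $m(A)$. In particular, Lemma~\ref{lem:pd} gives $m(A)\geq1/2$.

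\begin{Example}
Let $S$ be a Sidon set of $r$ integers and let $A$ be its set of $\binom r2$ positive differences. Then
\[
r+2\sum_{a\in A}\cos(2\pi a\theta)=\Bigl\lvert\sum_{s\in S}e(s\theta)\Bigr\rvert^2,
\]
so that $m(A)\leq r/2$. Since $\{0,\dots,N\}$ contains Sidon sets with $r\sim\sqrt N$, one gets subsets of $\{1,\dots,N\}$ of density $1/2+o(1)$ with $m(A)=O(\sqrt N)$.
\end{Example}

For any integer $R\geq1$, consider
\[
k_R(x)=\frac{(R-\lvert x\rvert)_+}{R^2},\qquad \widehat{k_R}(\theta)=\left(\frac{\sin\pi R\theta}{R\sin\pi\theta}\right)^2 .
\]
The function $k_R$ is nonnegative, its sum is $1$ and $k_R(0)=1/R$. Moreover, since $\lvert\sin Qt\rvert\leq Q\lvert\sin t\rvert$ for any integer $Q\geq1$, we have
\begin{equation}\label{eq:monotone}
0\leq\widehat{k_R}\leq\widehat{k_\ell}\leq1\qquad\text{when } \ell \text{ divides } R.
\end{equation}
We regard $p\ast k_R$ as the density of $p$ at scale $R$. The following lemma bounds its value at the origin from below.

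\begin{Lemma}\label{lem:turan}
Let $p$ be positive definite with support in $[-N,N]$. Then, for any $R\geq1$,
\[
\widehat p(0)\leq(N+R)\,(p\ast k_R)(0).
\]
\end{Lemma}

\begin{proof}
Set $M=N+R$ and $F=p\ast k_R$. The function $F$ is positive definite and vanishes at the nonzero multiples of $M$. Therefore $MF(0)=\sum_{j=0}^{M-1}\widehat F(j/M)\geq\widehat F(0)=\widehat p(0)$.
\end{proof}

We will also need the analogues of these facts on the real line, where we set $\widehat g(\xi)=\int_\R g(u)e(u\xi)\,{\rm d}u$. Assertions (2) and (3) below can be found in the work of Boas and Kac~\cite{BK}.

\begin{Lemma}\label{lem:cont}
Let $g$ be a real, even, bounded and measurable function on $\R$ which vanishes outside $[-1,1]$. Assume that $\widehat g\geq0$.
\begin{enumerate}
\item The function $g$ coincides almost everywhere with a continuous function, still denoted by $g$, and $\lvert g\rvert\leq g(0)$.
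\item We have $\int_0^1g(u)\,{\rm d}u\leq g(0)/2$.
\item For any integer $j\geq2$ and any $u\geq1/j$, we have $g(u)\leq g(0)\cos\frac{\pi}{j+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For any $s>0$, we have
\[
\int_\R\widehat g(\xi){\rm e}^{-\pi s^2\xi^2}\,{\rm d}\xi=\frac1s\int_\R g(u){\rm e}^{-\pi u^2/s^2}\,{\rm d}u\leq\lVert g\rVert_\infty .
\]
By monotone convergence, $\widehat g$ is integrable, and (1) follows by Fourier inversion. Observe that the continuous representative vanishes for $\lvert u\rvert\geq1$.

The $1$-periodic continuous function $\sum_{i\in\Z}g(u+i)$ has the nonnegative Fourier coefficients $\widehat g(i)$, and its value at $0$ is $g(0)$. Fej\'er's summation theorem then gives $g(0)\geq\widehat g(0)$, which is (2).

Finally, fix $u\geq1/j$. The numbers $g(iu)$, $i\in\Z$, are the Fourier coefficients of a positive measure on $\R/\Z$, namely the image of $\widehat g(\xi)\,{\rm d}\xi$ under $\xi\mapsto u\xi$. They vanish for $\lvert i\rvert\geq j$. Hence $\sum_{\lvert i\rvert<j}g(iu)e(i\theta)\geq0$. By a theorem of Fej\'er~\cite{Fej}, a nonnegative trigonometric polynomial $\sum_{\lvert i\rvert\leq d}b_ie(i\theta)$ satisfies $\lvert b_1\rvert\leq b_0\cos\frac{\pi}{d+2}$. We get (3) by taking $d=j-1$.
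\end{proof}

\section{Local variance and arithmetic progressions}\label{sec:local}

We now measure the fluctuations of an admissible function around its density. This will show that the density cannot be noticeably larger than $1/2$ at any scale which is large compared with $p(0)^2$.

Let $p$ be positive definite and set
\[
h=p-p\ast k_R .
\]
We have $\widehat h=\widehat p\,\bigl(1-\widehat{k_R}\bigr)\geq0$. Thus, by Lemma~\ref{lem:pd},
\begin{equation}\label{eq:variance}
h^2\quad\text{and}\quad h^2\ast k_\ell\quad\text{are positive definite for any } \ell\geq1.
\end{equation}
In particular, the local variance $h^2\ast k_\ell$ is maximal at the origin. On the other hand, the numbers $0$ and $1$ are both at distance $1/2$ from $1/2$. The local variance is therefore close to $1/4$ wherever the density crosses the value $1/2$. The comparison of these two facts gives the proposition below.

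\begin{Proposition}\label{prop:key}
Let $p$ be admissible, set $K=p(0)$ and take $0<\varepsilon\leq1/2$. Let $\ell$ and $R$ be positive integers such that $\ell$ divides $R$. If $(p\ast k_R)(0)\geq1/2+\varepsilon$, then
\begin{equation}\label{eq:key}
\varepsilon^2\leq\frac{4\ell}{R}+\frac{K^2}{\ell}.
\end{equation}
In particular, if moreover $R/\ell\geq8/\varepsilon^2$, then $K^2\geq\varepsilon^2\ell/2$.
\end{Proposition}

\begin{proof}
The inequality \eqref{eq:key} is clear when $K>R$ or $\ell>\varepsilon R/2$, so we assume that $K\leq R$ and $\ell\leq\varepsilon R/2$. Set $F=p\ast k_R$, $\varphi=F(0)$ and $h=p-F$. Since $F$ is positive definite, we have $F\leq\varphi$.

The difference $k_R(x+1)-k_R(x)$ is equal to $R^{-2}$ for $R$ values of $x$, to $-R^{-2}$ for $R$ other values, and to $0$ elsewhere. As $p-K\delta_0$ takes its values in $\{0,1\}$, this yields
\begin{equation}\label{eq:lip}
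\lvert F(x+1)-F(x)\rvert\leq\frac1R+\frac{K}{R^2}\leq\frac2R .
\end{equation}
The function $F$ is finitely supported and $\varphi>1/2$. Let $x_0$ be the smallest positive integer such that $F(x_0)\leq1/2$. By \eqref{eq:lip}, we have $\lvert F(x_0)-1/2\rvert\leq2/R$ and $x_0\geq\varepsilon R/2\geq\ell$.

We first estimate the local variance at $x_0$. For $\lvert y\rvert<\ell$, the integer $x_0+y$ is nonzero, so that $p(x_0+y)\in\{0,1\}$. Moreover, $\lvert F(x_0+y)-1/2\rvert\leq2\ell/R\leq1/2$. It follows that $\lvert h(x_0+y)\rvert\geq1/2-2\ell/R$, whence
\begin{equation}\label{eq:atx0}
\bigl(h^2\ast k_\ell\bigr)(x_0)\geq\frac14-\frac{2\ell}{R}.
\end{equation}

We now estimate it at the origin. For $\lvert y\rvert<\ell$, we have $1/2<F(y)\leq\varphi$ and $\varphi-F(y)\leq2\ell/R$. Consider the identity
\[
h(y)^2-(p(y)-\varphi)^2=(\varphi-F(y))\,(2p(y)-\varphi-F(y)).
\]
Its right-hand side vanishes when $y=0$. When $y\neq0$, the last factor is at most $1$, so the right-hand side is at most $2\ell/R$. By using $p^2\leq p+K^2\delta_0$, we obtain
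\[
h(y)^2\leq\varphi^2-(2\varphi-1)p(y)+\frac{2\ell}{R}+K^2\delta_0(y)\qquad\text{for } \lvert y\rvert<\ell .
\]
Next, \eqref{eq:monotone} gives
\[
(p\ast k_\ell)(0)=\int_0^1\widehat p\,\widehat{k_\ell}\geq\int_0^1\widehat p\,\widehat{k_R}=\varphi .
\]
Since $2\varphi-1>0$, we deduce that
\begin{equation}\label{eq:at0}
\bigl(h^2\ast k_\ell\bigr)(0)\leq\varphi-\varphi^2+\frac{2\ell}{R}+\frac{K^2}{\ell}\leq\frac14-\varepsilon^2+\frac{2\ell}{R}+\frac{K^2}{\ell}.
\end{equation}
By \eqref{eq:variance}, the left-hand side of \eqref{eq:atx0} is at most that of \eqref{eq:at0}. This is \eqref{eq:key}.
\end{proof}

Positive definiteness also allows one to move a dense progression to the origin. We thus get the first main result.

\begin{Theorem}\label{thm:local}
Let $A$ be a finite set of positive integers and take $0<\varepsilon\leq1/2$. Assume that $A\cup(-A)$ contains at least $(1/2+\varepsilon)L$ terms of an arithmetic progression of length $L\geq1$. Then
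\[
m(A)\geq\frac{\varepsilon^{5/2}}{100}\sqrt L .
\]
\end{Theorem}

\begin{proof}
Write the progression as $\{a+qj\mid0\leq j<L\}$ with $q\geq1$. Set
\[
Q=\bigl\lceil32/\varepsilon^2\bigr\rceil\leq33/\varepsilon^2,\qquad \ell=\bigl\lfloor\varepsilon L/(4Q)\bigr\rfloor,\qquad R=Q\ell\leq\varepsilon L/4 .
\]
If $\ell=0$, then $\varepsilon^5L\leq132\varepsilon^2\leq33$ and the theorem follows from $m(A)\geq1/2$. We may thus assume that $\ell\geq1$, in which case $\ell\geq\varepsilon L/(8Q)\geq\varepsilon^3L/264$.

The function $p(x)=p_A(qx)$ is admissible and $p(0)=2m(A)$. Let $\kappa$ be the function supported on $q\Z$ such that $\kappa(qx)=k_R(x)$. It is positive definite because $\widehat\kappa(\theta)=\widehat{k_R}(q\theta)$. By Lemma~\ref{lem:pd}, we get for any $y\in\Z$
\[
\sum_{j\in\Z}p_A(a+qj)\,k_R(y-j)=(p_A\ast\kappa)(a+qy)\leq(p_A\ast\kappa)(0)=(p\ast k_R)(0).
\]
We sum this inequality over $-R\leq y<L+R$. All the terms are nonnegative, and each $j$ with $0\leq j<L$ receives the total weight $1$. Therefore
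\[
(p\ast k_R)(0)\geq\frac{(1/2+\varepsilon)L}{L+2R}\geq\Bigl(\frac12+\varepsilon\Bigr)\Bigl(1-\frac\varepsilon2\Bigr)\geq\frac12+\frac\varepsilon2 .
\]
Proposition~\ref{prop:key}, applied with $\varepsilon/2$, now gives $4m(A)^2\geq\varepsilon^2\ell/8\geq\varepsilon^5L/2112$. The theorem follows since $4\cdot2112<100^2$.
\end{proof}

For a subset of $\{1,\dots,N\}$, Lemma~\ref{lem:turan} shows that the density at the origin is at least about twice the global density. This has the following consequence.

\begin{Corollary}\label{cor:quarter}
Take $0<\varepsilon\leq1/4$ and $A\subset\{1,\dots,N\}$ with $\lvert A\rvert\geq(1/4+\varepsilon)N$. Then
\[
m(A)\geq\frac{\varepsilon^{5/2}}{12}\sqrt N .
\]
\end{Corollary}

\begin{proof}
Set $Q=\lceil8/\varepsilon^2\rceil\leq9/\varepsilon^2$, $\ell=\lfloor\varepsilon N/Q\rfloor$ and $R=Q\ell\leq\varepsilon N$. If $\ell=0$, then $\varepsilon^5N\leq9\varepsilon^2<1$ and we conclude with $m(A)\geq1/2$. Otherwise $\ell\geq\varepsilon^3N/18$, and Lemma~\ref{lem:turan} yields
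\[
(p_A\ast k_R)(0)\geq\frac{2\lvert A\rvert}{N+R}\geq\Bigl(\frac12+2\varepsilon\Bigr)(1-\varepsilon)\geq\frac12+\varepsilon .
\]
By Proposition~\ref{prop:key}, we have $4m(A)^2\geq\varepsilon^2\ell/2\geq\varepsilon^5N/36$.
\end{proof}

\section{Limit profiles of dense sets}\label{sec:limit}

In the previous section, we only used that the local variance is maximal at the origin. We now use the full strength of \eqref{eq:variance} in order to go below the density $1/4$. It is convenient to do this after passing to a limit.

\begin{Proposition}\label{prop:limit}
Consider a sequence of nonempty sets $A\subset\{1,\dots,N\}$ along which $m(A)/\sqrt N\to0$ and $\lvert A\rvert/N\to\alpha$. Then there exists an even continuous function $f\colon\R\to[0,1]$, vanishing outside $[-1,1]$, such that
\[
\int_0^1f(u)\,{\rm d}u=\alpha,\qquad\widehat f\geq0\qquad\text{and}\qquad\widehat{f-f^2}\geq0 .
\]
\end{Proposition}

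\begin{proof}
Write $\chi=\mathbf 1_{A\cup(-A)}$ and $K=2m(A)$, so that $K=o(\sqrt N)$. Since $K\geq1$, we have $N\to\infty$. Consider the step function equal to $\chi(x)$ on the interval of length $1/N$ centered at $x/N$, for each $x\in\Z$. After passing to a subsequence, these functions converge in the weak-$\ast$ topology of $L^\infty(\R)$. Their limit $f$ is even, takes its values in $[0,1]$ and vanishes outside $[-1,1]$. For any continuous function $g$, we have
\begin{equation}\label{eq:weak}
\frac1N\sum_{x\in\Z}\chi(x)g(x/N)\longrightarrow\int_\R f(u)g(u)\,{\rm d}u .
\end{equation}
With $g=1$, this gives $\int_0^1f=\alpha$. With $g(u)=\cos(2\pi\xi u)$, it gives $\widehat f(\xi)\geq0$, because $\widehat\chi\geq-K$. By Lemma~\ref{lem:cont}, we may take $f$ continuous.

Now fix $s>0$ and set
\[
\Lambda_s(u)=s^{-2}(s-\lvert u\rvert)_+,\qquad f_s=f\ast\Lambda_s,\qquad R=\lceil sN\rceil .
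\]
The functions $u\mapsto\frac1N\sum_y\chi(y)\Lambda_s(u-y/N)$ are uniformly Lipschitz and supported in a fixed compact set. They converge pointwise to $f_s$ by \eqref{eq:weak}, hence uniformly. Since $Nk_R(x)-\Lambda_s(x/N)$ tends to $0$ uniformly in $x$, we obtain
\[
\sup_{x\in\Z}\bigl\lvert(\chi\ast k_R)(x)-f_s(x/N)\bigr\rvert\longrightarrow0 .
\]
Consider the functions
\[
h=p_A-p_A\ast k_R=\chi-\chi\ast k_R+K(\delta_0-k_R)\qquad\text{and}\qquad h_s(x)=\chi(x)-f_s(x/N).
\]
They are supported on $O(N)$ integers, and $\lVert\delta_0-k_R\rVert_2\leq1$ by \eqref{eq:monotone} and Parseval's identity. Thus $\lVert h-h_s\rVert_2=o(\sqrt N)$ and $\lVert h_s\rVert_2=O(\sqrt N)$. The Cauchy--Schwarz inequality then gives $\lVert h^2-h_s^2\rVert_1=o(N)$. By using $\chi^2=\chi$, \eqref{eq:weak} and the convergence of Riemann sums, we get for any $\xi\in\R$
\[
\frac1N\widehat{h^2}(\xi/N)\longrightarrow\int_\R\bigl(f-2ff_s+f_s^2\bigr)(u)\cos(2\pi\xi u)\,{\rm d}u .
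\]
This limit is nonnegative by \eqref{eq:variance}. It remains to let $s$ tend to $0$, so that $f_s$ converges uniformly to $f$.
\end{proof}

The two positivity conditions together restrict the integral of $f$, as the next lemma shows.

\begin{Lemma}\label{lem:profile}
Any function $f$ as in Proposition~$\ref{prop:limit}$ satisfies $\int_0^1f(u)\,{\rm d}u<0.198$.
\end{Lemma}

\begin{proof}
Set $v=f-f^2$. Lemma~\ref{lem:cont} applies to both $f$ and $v$. Suppose that $f(0)>1/2$. Since $f(1)=0$, there is a point $u$ with $f(u)=1/2$, and then $v(u)=1/4>v(0)$, which is impossible. Therefore $f\leq f(0)\leq1/2$, and
\[
f=\frac{1-\sqrt{1-4v}}{2}.
\]
As $v(0)\leq1/4$, assertion (3) of Lemma~\ref{lem:cont} gives, for any $j\geq2$ and $u\geq1/j$,
\[
f(u)\leq\gamma_j:=\frac12\left(1-\sqrt{1-\cos\frac{\pi}{j+1}}\right).
\]
We use this bound on the interval $[1/j,1/(j-1)]$ for $j=2,\dots,8$, and the bound $f\leq1/2$ on $[0,1/8]$.

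\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.35}
\caption{Upper bounds for $\gamma_j$ and for the corresponding contributions to $\int_0^1f^2$.}\label{table}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$j$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\ \hline
$\gamma_j$ & $0.147$ & $0.230$ & $0.282$ & $0.317$ & $0.343$ & $0.363$ & $0.378$\\ \hline
$\gamma_j^2/(j(j-1))$ & $0.0109$ & $0.0089$ & $0.0067$ & $0.0051$ & $0.0040$ & $0.0032$ & $0.0026$\\ \hline
\end{tabular}
\end{table}

The entries in the last row of Table~\ref{table} add up to $0.0414$. Moreover, $\int_0^1v\leq1/8$ by assertion (2) of Lemma~\ref{lem:cont}. We conclude that
\[
\int_0^1f=\int_0^1v+\int_0^1f^2\leq\frac18+0.0414+\frac1{32}<0.198 .\qedhere
\]
\end{proof}

We can now establish Chowla's bound for the sets of density at least $1/5$.

\begin{Theorem}\label{thm:fifth}
There exists an absolute constant $c>0$ such that
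\[
m(A)\geq c\sqrt N
\]
for any $N\geq1$ and any $A\subset\{1,\dots,N\}$ with $\lvert A\rvert\geq N/5$. In particular, \eqref{eq:chowla} holds for any set of $n$ positive integers not exceeding $5n$.
\end{Theorem}

\begin{proof}
Otherwise, there is a sequence of such sets with $m(A)/\sqrt N\to0$. After passing to a subsequence, $\lvert A\rvert/N$ converges to some $\alpha\geq1/5$. But Proposition~\ref{prop:limit} and Lemma~\ref{lem:profile} give $\alpha<0.198$.
\end{proof}

\noindent\textbf{Warning.} Unlike the constants of Section~\ref{sec:local}, the constant $c$ comes from a compactness argument and we do not give a numerical value for it.

\begin{Remark}\label{rem:limit}
The conditions of Proposition~\ref{prop:limit} cannot exclude the density $1/6$. Indeed, for $f(u)=\frac12\bigl(1-\sqrt{\lvert u\rvert}\bigr)_+$, the function $v=f-f^2=\frac14(1-\lvert u\rvert)_+$ has a nonnegative Fourier transform. So does $f=v+v^2+2v^3+\cdots$, whose coefficients are the Catalan numbers, and we have $\int_0^1f=1/6$. We do not know whether, for each $\alpha>0$, one has $m(A)\geq c_\alpha\sqrt N$ for all the sets $A\subset\{1,\dots,N\}$ with $\lvert A\rvert\geq\alpha N$.
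\end{Remark}

\section{The order of the minimum}\label{sec:order}

In this last section, we complement Theorem~\ref{thm:fifth} with a lower bound above the density $1/2$ and with a construction. Both are essentially due to Kolountzakis~\cite{Kol96,Kol94}. We give the proofs because we need them uniformly in $n$ and $N$.

\subsection{Densities above one half}

\begin{Lemma}\label{lem:above}
For $N/2<n\leq N$, we have $m(N,n)\geq(n-N/2)^2/(2N)$.
\end{Lemma}

\begin{proof}
Take $A\subset\{1,\dots,N\}$ of cardinality $n$ and set $K=2m(A)$ and $D=2n-N\geq1$. For any $R\geq1$, we have $(p_A\ast k_R)(0)\leq1+(K-1)/R$. Lemma~\ref{lem:turan} thus gives
\[
2n+K\leq(N+R)\Bigl(1+\frac{K-1}{R}\Bigr),\qquad\text{that is,}\qquad R(D+1-R)\leq(K-1)N .
\]
With $R=\lceil D/2\rceil$, we get $K\geq D^2/(4N)$.
\end{proof}

\subsection{Rounding a trapezoid}

We use two results from discrepancy theory. By Spencer's theorem~\cite{Spe}, for any real matrix $B$ with $M$ rows, $j\leq M$ columns and entries in $[-1,1]$, there exists $\sigma\in\{-1,1\}^j$ such that
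\[
\lVert B\sigma\rVert_\infty=O\bigl(\sqrt{j\log(2M/j)}\bigr)=O\bigl(\sqrt M\bigr),
\]
with absolute constants. By a theorem of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, if every submatrix formed by columns of $B$ admits signs with discrepancy at most $H$, then for any $w\in[0,1]^j$ there exists $z\in\{0,1\}^j$ with $\lVert B(z-w)\rVert_\infty=O(H)$.

\begin{Lemma}\label{lem:round}
There exists an absolute constant $C_0$ with the following property. For any $w\in[0,1]^N$ whose sum is an integer $n$, there is a set $A\subset\{1,\dots,N\}$ of cardinality $n$ such that
\[
\sup_{\theta\in\R}\Bigl\lvert\sum_{a\in A}\cos(2\pi a\theta)-\sum_{x=1}^Nw(x)\cos(2\pi x\theta)\Bigr\rvert\leq C_0\sqrt N .
\]
\end{Lemma}

\begin{proof}
Apply the previous results to the matrix with entries $\cos(2\pi xi/(8N))$, where $0\leq i<8N$ and $1\leq x\leq N$. We obtain $z\in\{0,1\}^N$ such that
\[
E(\theta)=\sum_{x=1}^N(z(x)-w(x))\cos(2\pi x\theta)
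\]
is $O(\sqrt N)$ at all the multiples of $1/(8N)$. Any real number is within $1/(16N)$ of such a multiple, and $\lVert E'\rVert_\infty\leq2\pi N\lVert E\rVert_\infty$ by Bernstein's inequality. Since $\pi/8<1/2$, it follows that $\lVert E\rVert_\infty=O(\sqrt N)$. The support of $z$ has cardinality $n+E(0)$. By adding or removing $\lvert E(0)\rvert$ elements of $\{1,\dots,N\}$, we get a set $A$ of cardinality $n$, and this changes the cosine sum by at most $\lvert E(0)\rvert$.
\end{proof}

Assume that $N/2\leq n\leq3N/4$ and set $D=2n-N$, so that $0\leq D\leq N/2$. Consider the trapezoid
\[
w(x)=\frac{(N+1-\lvert x\rvert)_+-(D-\lvert x\rvert)_+}{N+1-D}.
\]
It takes its values in $[0,1]$, it is supported in $[-N,N]$ and $w(0)=1$. Moreover,
\[
\sum_{x=1}^Nw(x)=\frac{N(N+1)-D(D-1)}{2(N+1-D)}=\frac{N+D}{2}=n .
\]
The first term of the numerator of $w$ is positive definite, and the Fourier transform of the second one is at most $D^2$. Hence $\widehat w\geq-2D^2/N$, that is,
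\[
\sum_{x=1}^Nw(x)\cos(2\pi x\theta)\geq-\frac12-\frac{D^2}{N}.
\]
By Lemma~\ref{lem:round}, we obtain
\begin{equation}\label{eq:upper}
m(N,n)\leq C_0\sqrt N+\frac12+\frac{4(n-N/2)^2}{N}\qquad\text{for } N/2\leq n\leq3N/4 .
\end{equation}
We now have all the ingredients of our last theorem.

\begin{Theorem}\label{thm:order}
There exist absolute constants $0<c_1<c_2$ such that, for any positive integers $n$ and $N$ with $N/5\leq n\leq N$,
\[
c_1\left(\sqrt N+\frac{(n-N/2)_+^2}{N}\right)\leq m(N,n)\leq c_2\left(\sqrt N+\frac{(n-N/2)_+^2}{N}\right).
\]
\end{Theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:fifth} and Lemma~\ref{lem:above}. For $N/2\leq n\leq3N/4$, the upper bound is \eqref{eq:upper}. For $n<N/2$, we have $m(N,n)\leq m(2n,n)$, which is $O(\sqrt n)$ by \eqref{eq:upper} again. For $n>3N/4$, it suffices to observe that $m(N,n)\leq N\leq16(n-N/2)^2/N$.
\end{proof}

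\begin{Remark}
The exponent of $L$ in Theorem~\ref{thm:local} cannot be improved. Indeed, let $N$ be a large multiple of $4$, set $L=N/4$, and take $A\subset\{1,\dots,N\}$ with $\lvert A\rvert=N/2$ and $m(A)=O(\sqrt N)$. By Lemma~\ref{lem:turan}, we have
\[
\bigl(\mathbf 1_{A\cup(-A)}\ast k_L\bigr)(0)\geq\frac45-\frac{2m(A)}{L}\geq\frac34 .
\]
The left-hand side is the average density of $A\cup(-A)$ over the intervals of $L$ consecutive integers containing $0$. One of these intervals thus satisfies the hypothesis of Theorem~\ref{thm:local} with $\varepsilon=1/4$, whereas $m(A)=O(\sqrt L)$.
\end{Remark}

\end{document}
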